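\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sone}{\mathbb S^1}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\title[Anosov flows on fibered 3-manifolds]{A short construction of Anosov flows\\ on fibered 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'eguin, Bonatti, Ma and Yu found, for each $g\geq 2$, a finite index subgroup of $\Sp(2g,\ZZ)$ all of whose elements are induced by mapping classes whose mapping tori carry transitive Anosov flows. We give a short proof of their theorem, for the same subgroup and the same explicit monodromies. The fibration, its monodromy and the position of the periodic orbits are read from one change of coordinates in a unit tangent bundle, in all genera at once. Finiteness of the index follows from Euclid's algorithm, which also describes the subgroup exactly by congruences.
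\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
It is not known which closed hyperbolic $3$-manifolds carry Anosov flows. The first examples were obtained by Goodman \cite{Goodman}, by a surgery on periodic orbits that grew out of the work of Handel and Thurston \cite{HT}. Fried \cite{Fried} gave another form of this surgery. Since closed hyperbolic $3$-manifolds are virtually fibered \cite{Agol}, the following case is of particular interest.

\begin{question}
For which surface homeomorphisms $\varphi$ does the mapping torus of $\varphi$ carry an Anosov flow?
\end{question}

B\'eguin, Bonatti, Ma and Yu \cite{BBMY} showed that such homeomorphisms are plentiful if one looks only at their action on homology. Our purpose is to simplify their proof. Related constructions, which use bicontact structures to modify the monodromy of a surface with boundary, appear in \cite{PS,BST}. They are not used here.

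\subsection{Main results}\label{ss.results}
Let $S_g$ be the closed oriented surface of genus $g\geq2$. For $\varphi\in\Mod(S_g)$, write
$M_\varphi=S_g\times[0,1]/(x,1)\sim(\varphi(x),0)$.
The action on homology identifies the quotient of $\Mod(S_g)$ by the Torelli group $\Tor(S_g)$ with $\Sp(2g,\ZZ)$.

\begin{theorem}[{\cite[Theorem 1.5]{BBMY}}]\label{t.index}
The group $\Sp(2g,\ZZ)$ has a subgroup $\Gamma$ of finite index with the following property: each $A\in\Gamma$ is induced by some $\varphi\in\Mod(S_g)$ such that $M_\varphi$ carries a transitive Anosov flow.
\end{theorem}

The monodromies are explicit. Let $a_j,b_j$ ($1\leq j\leq g$) and $c_k$ ($1\leq k\leq g-1$) be Lickorish's curves. Thus
\begin{equation}\label{e.chain}
a_1,\ b_1,\ c_1,\ b_2,\ c_2,\ \dots,\ c_{g-1},\ b_g
\end{equation}
is a chain: consecutive curves cross once and the others are disjoint. The curve $a_{k+1}$ is a boundary component of a regular neighbourhood of the first $2k+1$ curves of the chain, and it bounds a pair of pants with $a_k$ and $c_k$. Let $d_k$ be the boundary of a regular neighbourhood of the first $2k$ curves. It separates the first $k$ handles from the others. We denote by $\tau_e$ the left Dehn twist along a curve $e$, and set
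\[
\delta=\prod_k\tau_{d_k}^{-2},\qquad
\mathcal T=\Big\{\,\delta\,\prod_j\tau_{b_j}^{q_j}\prod_k\tau_{c_k}^{r_k}\prod_j\tau_{a_j}^{p_j}\ :\ p_j,q_j\in\ZZ,\ r_k\in\{0,-2\}\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.8]{BBMY}}]\label{t.twists}
Let $\varphi=\sigma_m\cdots\sigma_1$ with $m\geq1$ and $\sigma_1,\dots,\sigma_m\in\mathcal T$. Then $M_\varphi$ carries a transitive Anosov flow.
\end{theorem}

Write symplectic matrices in the basis $(a_1,b_1,\dots,a_g,b_g)$, as $g\times g$ arrays of $2\times2$ blocks $A_{ij}$.

\begin{proposition}\label{p.group}
The subsemigroup of $\Sp(2g,\ZZ)$ generated by the images of the $\tau_{a_j}^{\pm1}$, $\tau_{b_j}^{\pm1}$ and $\tau_{c_k}^{-2}$ is
\[
\Gamma=\big\{A\in\Sp(2g,\ZZ)\ :\ A_{ij}\equiv0 \bmod 2^{|i-j|}\ \text{ for all } i,j\big\}.
\]
It is a subgroup of finite index.
\end{proposition}

The class $\delta$ acts trivially on homology, so each of these generators is the image of an element of $\mathcal T$. Hence Theorem~\ref{t.twists} and Proposition~\ref{p.group} imply Theorem~\ref{t.index}.

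\subsection{An example and discussion}
It is shown in \cite{BBMY} that $\Gamma$ contains the principal congruence subgroup of level $2^{2g-2}$. Proposition~\ref{p.group} lowers the level to $2^{g-1}$, and lets one recognize the elements of $\Gamma$ by inspection.

\begin{example}
For $g=2$, the group $\Gamma$ consists of the symplectic matrices that are block diagonal modulo $2$. Its index is $720/36=20$, and it contains
\[
\left(\begin{smallmatrix}2&-1&2&0\\1&0&0&0\\2&0&0&-1\\0&0&1&0\end{smallmatrix}\right).
\]
The characteristic polynomial $x^4-2x^3-2x^2-2x+1$ satisfies the homological criterion \cite[Theorem 14.5]{FM}, so all representatives of this matrix are pseudo-Anosov. By Thurston's hyperbolization theorem, the manifold given by Theorem~\ref{t.index} is hyperbolic. As explained in \cite[\S1.3]{BBMY}, a theorem of Rivin \cite{Rivin} shows that this is the generic situation.
\end{example}

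We keep the plan of \cite{BBMY}: make a geodesic flow into a flow on $M_\delta$ by surgeries over separating geodesics, pass to a cyclic cover, and do surgery on orbits lying in fibers. The index $2$ surgery of Proposition~\ref{p.surgery}(2) is also their idea, as is the use of blown-up constant vector fields on tori. No result of \cite{BBMY} is assumed, and the two long parts of that paper are replaced.

\begin{itemize}
\item In \cite[\S\S3--4]{BBMY}, the fibers are built in genus two from partial sections of the unit tangent bundle. This requires a study of their closures, of their traces on the blown-up orbits, and of an auxiliary transverse vector field. A covering argument then gives higher genus. Here we take the angle $t=\arg dz(v)$ of a tangent vector as a \emph{coordinate}. The surgered manifold becomes a union of products, and its gluing maps display the monodromy.
\item In \cite[\S6]{BBMY}, finite index is deduced from chain relations, commutator computations and a theorem of Tits \cite{Tits}, which rests on the solution of the congruence subgroup problem \cite{BMS}. Here we use only Euclid's algorithm with even quotients, the classical tool for finding generators of level $2$ congruence subgroups (compare \cite[Appendix to \S II.5]{Mumford}).
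\end{itemize}

Apart from textbook facts on surfaces and hyperbolic flows, our only input is the surgery theorem of Fried and Shannon (Theorem~\ref{t.fried}), on which \cite{BBMY} relies as well.

\subsection{Organization of the paper}
Section~\ref{s.surgery} relates Dehn--Fried surgeries to Dehn twists. Section~\ref{s.model} constructs the flow on $M_\delta$. Theorem~\ref{t.twists} is deduced in Section~\ref{s.proof}, and Proposition~\ref{p.group} is proved in Section~\ref{s.group}.

\section{Dehn--Fried surgeries on orbits lying in fibers}\label{s.surgery}

\begin{convention}
We write $\Sone=\RR/2\pi\ZZ$. A flow that is orbit equivalent to a smooth Anosov flow will also be called Anosov. This does not change which manifolds carry such flows, because homeomorphic $3$-manifolds are diffeomorphic.

For an oriented knot in an oriented $3$-manifold, $\mu$ denotes the right-handed meridian, and longitudes are oriented like the knot. Adding one full left-handed turn to a framing therefore changes its longitude $\lambda$ into $\lambda-\mu$. The slope $\pm(\mu+n\lambda)$ does not depend on the orientation of the knot.
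\end{convention}

\subsection{Index $n$ Dehn--Fried surgeries}
All the periodic orbits we consider have an annulus as local (weak) stable manifold. This annulus defines the \emph{stable longitude} $\lambda^s$ of the orbit.

\begin{theorem}[Fried \cite{Fried}, Shannon \cite{ShannonThesis,Shannon}]\label{t.fried}
Let $X$ be a transitive Anosov flow on a closed oriented $3$-manifold, $\gamma$ a periodic orbit whose local stable manifold is an annulus, $W$ a tubular neighbourhood of $\gamma$, and $n\in\ZZ$. Replace $W$ by a solid torus with meridian $\pm(\mu+n\lambda^s)$. The resulting manifold carries a transitive Anosov flow which, outside the new solid torus, has the same oriented orbit segments as $X$.
\end{theorem}

This is the \emph{index $n$ Dehn--Fried surgery} on $\gamma$. Fried constructs the flow, and Shannon proves that it is orbit equivalent to a smooth Anosov flow. Periodic orbits disjoint from $W$ survive together with their stable longitudes, so the theorem can be applied to finitely many orbits in turn.

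\subsection{Surgeries preserving a fibration}
Suppose that $\gamma$ lies in a level $S_g\times\{t_0\}$ inside a region $S_g\times I$ with the product orientation. Let $\lambda$ be the longitude given by this level, or equivalently by the transverse vector field $\partial_t$. To \emph{insert} a homeomorphism $f$ at $t_0$ is to cut along the level and glue each point $x$ of the lower side to the point $f(x)$ of the upper side.

\begin{proposition}\label{p.surgery}
\leavevmode
\begin{enumerate}
\item If $\lambda^s=\lambda$, the index $n$ surgery on $\gamma$ inserts $\tau_\gamma^{n}$ at $t_0$.
\item If $\lambda^s=\lambda-\mu$, the index $2$ surgery on $\gamma$ inserts $\tau_\gamma^{-2}$ at $t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inserting $\tau_\gamma^n$ amounts to the Dehn surgery with meridian $\mu+n\lambda$. This observation goes back to Lickorish \cite{Lickorish}, and we recall it to fix the sign. Slit the manifold along an annular neighbourhood of $\gamma$ in the level, and let $\eta$ be an arc crossing this annulus from the right of $\gamma$ to its left. Closing the slit by $\tau_\gamma^n$ is a Dehn filling, whose meridian follows $\eta$ on the lower side and returns along $\tau_\gamma^n(\eta)$ on the upper side. For $n=0$ this loop is $\mu$. Since $\tau_\gamma^n(\eta)$ is homologous to $\eta-n\gamma$, in general it is $\mu+n\lambda$.

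This gives (1), and (2) follows from $\mu+2(\lambda-\mu)=-(\mu-2\lambda)$.
\end{proof}

\section{Construction of an Anosov flow with periodic orbits in the fibers}\label{s.model}

This section proves the following statement, which is the counterpart of the main results of \cite[\S\S3--4]{BBMY}.

\begin{theorem}\label{t.model}
The manifold $S_g\times[-\pi,\pi]/(x,\pi)\sim(\delta(x),-\pi)$ carries a transitive Anosov flow for which
\begin{enumerate}
\item the curves $a_j\times\{0\}$ and $b_j\times\{\pi/2\}$ are periodic orbits with $\lambda^s=\lambda$;
\item the curves $c_k\times\{0\}$ are periodic orbits with $\lambda^s=\lambda-\mu$.
\end{enumerate}
\end{theorem}

The strategy is to join $g$ flat tori by tubes into a surface $\Sigma$, in such a way that the form $dz$ extends across the tubes. The angle $\arg dz(v)$ is then defined on the unit tangent bundle of $\Sigma$, except on two periodic orbits over each tube. Surgeries on these orbits turn this angle into a fibration.

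\subsection{The surfaces $\Sigma$ and $S_g$}
In the torus $\CC/(8\ZZ+8i\ZZ)$, let $z_k=4ik$ for $1\leq k\leq g-1$. These points alternate between $4i$ and $0$. Let $D_k$ be the open disc of radius $1$ centered at $z_k$, and put $D_0=D_g=\emptyset$. For $1\leq j\leq g$, let $P_j$ be a copy of the torus with $D_{j-1}$ and $D_j$ removed (Figure~\ref{f.pieces}).

Take tubes $N_1,\dots,N_{g-1}$, each a copy of $[-1,1]\times\Sone$. We attach the end $\{-1\}\times\Sone$ of $N_k$ to $\partial D_k\subset P_k$, and the end $\{1\}\times\Sone$ to $\partial D_k\subset P_{k+1}$, in two different ways:
\begin{align}
\Sigma:&\quad\text{coordinates $(\rho,\theta)$ on $N_k$,}& (\pm1,\theta)&\sim z_k\pm e^{i\theta};\label{e.Sigma}\\
S_g:&\quad\text{coordinates $(\rho,\beta)$ on $N_k$,}& (\pm1,\beta)&\sim z_k\pm e^{\pm i\beta}.\label{e.S}
\end{align}
In each formula the signs are all equal. Both surfaces are connected sums of $g$ tori. The first will carry the geodesic flow and the second will be the fiber. We make $\Sigma$ smooth by extending the coordinates $(\rho,\theta)$ into $P_k$ and $P_{k+1}$ through
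\begin{equation}\label{e.polar}
z=z_k+\rho e^{i\theta},\qquad 1\leq|\rho|<2 .
\end{equation}
We orient $S_g$ by the complex orientation on each $P_j$ and by $(\partial_\rho,\partial_\beta)$ on each tube. These orientations match under \eqref{e.S}.

On either surface, define
\[
a_j=\{\operatorname{Im}z=2\}\subset P_j,\qquad
b_j=\{\operatorname{Re}z=4\}\subset P_j,\qquad
d_k=\{\rho=0\}\subset N_k .
\]
Let $c_k$ be the closed curve formed by the segments $\{\operatorname{Im}z=4k\}$ of $P_k$ and $P_{k+1}$ and the two arcs $[-1,1]\times\{0,\pi\}$ of $N_k$.

On $S_g$ these curves fit the description in Subsection~\ref{ss.results}. Indeed \eqref{e.chain} is a chain. Its first $2k$ curves fill the genus $k$ subsurface bounded by $d_k$, and its first $2k+1$ curves fill the genus $k$ subsurface bounded by the circles $\{\operatorname{Im}z=\pm2\}$ of $P_{k+1}$. Finally $a_k,c_k,a_{k+1}$ bound a pair of pants, made of two horizontal annuli joined by half of $N_k$. (The proof would be unchanged if some of the $a_j$ were replaced by the circles $\{\operatorname{Im}z=-2\}$.)

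\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45,font=\small]
\draw[gray] (-3,-2) rectangle (5,6);
\draw[fill=gray!20] (0,0) circle (1);
\draw[fill=gray!20] (0,4) circle (1);
\node at (0,0) {\scriptsize $D_j$};
\node at (0,4) {\scriptsize $D_{j-1}$};
\draw[thick] (-3,0)--(-1,0) (1,0)--(5,0) (-3,4)--(-1,4) (1,4)--(5,4);
\draw[thick] (-3,2)--(5,2) (4,-2)--(4,6);
\node[left] at (-3,0) {$c_j$};
\node[left] at (-3,2) {$a_j$};
\node[left] at (-3,4) {$c_{j-1}$};
\node[below] at (4,-2) {$b_j$};
\draw[gray] (10,-2) rectangle (16,6);
\draw[thick,->] (10,1)--(16,1);
\draw[thick,<-] (10,5)--(16,5);
\draw[fill=gray!20] (13,3) circle (0.6);
\draw[fill=gray!20] (13,-1) circle (0.6);
\node[right] at (13.5,3) {$\Delta_+$};
\node[right] at (13.5,-1) {$\Delta_-$};
\node[right] at (16,1) {$\alpha=0$};
\node[right] at (16,5) {$\alpha=\pi$};
\node[below] at (10,-2) {$\rho=-1$};
\node[below] at (16,-2) {$\rho=1$};
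\end{tikzpicture}
\caption{Left: the piece $P_j$, with opposite sides identified. Right: the annulus $B_k$ of Subsection~\ref{ss.fibration}, with top and bottom identified, crossed twice by the orbit over $c_k$.}
\label{f.pieces}
\end{figure}

\subsection{The hyperbolic metric}

\begin{lemma}\label{l.metric}
There is a hyperbolic metric on $\Sigma$ for which all the curves $a_j,b_j,c_k,d_k$ are geodesics.
\end{lemma}

\begin{proof}
We use the following standard fact \cite[Lemma 2.9]{FM}. Consider two finite systems of essential simple closed curves. Assume that in each system the curves are pairwise non-isotopic and in minimal position, and that no three of them meet pairwise. If the systems are isotopic curve by curve, then one ambient isotopy carries the first to the second.

Our curves are essential and pairwise non-isotopic: the $a_j,b_j,c_k$ have non-zero homology classes that are distinct up to sign, and the $d_k$ cut $\Sigma$ into pieces of genus one. No three meet pairwise, since each of the families $\{a_j,c_k\}$ and $\{b_j,d_k\}$ consists of disjoint curves. Only the pairs $c_k,d_k$ cross more than once. Such a pair bounds no bigon, because each arc of $c_k\setminus d_k$ crosses exactly once a closed curve disjoint from $d_k$, namely $b_k$ or $b_{k+1}$.

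For any hyperbolic metric, the geodesic representatives are in minimal position, so they satisfy the same conditions. Pull the metric back by the resulting diffeomorphism.
\end{proof}

Fix such a metric. We regard its unit tangent bundle as the bundle $U$ of tangent half-lines of $\Sigma$, so that vectors need not be normalized. The geodesic flow on $U$ is a transitive Anosov flow. Its weak stable leaves are transverse to the circle fibers of $U\to\Sigma$: over the hyperbolic plane, such a leaf is the section pointing to a given point at infinity. Consequently:
\begin{equation}\label{e.framing}
\parbox{0.85\textwidth}{\emph{the local stable manifold of each periodic orbit is an annulus, and $\lambda^s$ is obtained by pushing the orbit along the circle fibers.}}
\end{equation}

\subsection{Turning the unit tangent bundle into a mapping torus}\label{ss.fibration}
Over $P_j$, the angle $t=\arg dz(v)$ of a tangent vector $v$ identifies $U$ with $P_j\times\Sone$.

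Over $N_k$, represent each tangent half-line by $v=\cos\alpha\,\partial_\rho-\sin\alpha\,\partial_\theta$. This part of $U$ becomes $B_k\times\Sone$, where $B_k=[-1,1]\times\Sone$ has coordinates $(\rho,\alpha)$ and the last coordinate is $\theta$. By \eqref{e.polar}, the form $dz$ extends over $N_k$ as $d(\rho e^{i\theta})$, whose value on $v$ is $e^{i\theta}(\cos\alpha-i\rho\sin\alpha)$. So the angle $t$ extends as
\begin{equation}\label{e.key}
t=\theta-h(\rho,\alpha),\qquad\text{where}\quad h(\rho,\alpha)=\arg(\cos\alpha+i\rho\sin\alpha).
\end{equation}

\subsubsection*{The surgeries}
The map $\cos\alpha+i\rho\sin\alpha$ from $B_k$ to $\CC$ vanishes only at the two points $(0,\pm\pi/2)$, and it is a local diffeomorphism there. Hence $h$ has degree $1$ or $-1$ on the boundaries of small discs $\Delta_\pm$ around these points.

The circles $\{(0,\pm\pi/2)\}\times\Sone$ are the two periodic orbits over $d_k$, and the solid tori $\Delta_\pm\times\Sone$ are tubular neighbourhoods of them. On $\partial\Delta_\pm\times\Sone$, the curves $\{\theta=\mathrm{const}\}$ are meridians, and by \eqref{e.framing} the curves $\{\mathrm{point}\}\times\Sone$ are stable longitudes. A curve $\{t=\mathrm{const}\}$ is a graph $\{\theta=h+\mathrm{const}\}$, so its slope is $\mu+\lambda^s$ or $\mu-\lambda^s$. Theorem~\ref{t.fried} therefore allows us to take the curves $\{t=\mathrm{const}\}$ as new meridians. Doing so for all $2g-2$ orbits, we get a closed manifold $M$ with a transitive Anosov flow.

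\subsubsection*{The fibration}
On $(B_k\setminus\operatorname{int}(\Delta_+\cup\Delta_-))\times\Sone$, replace the coordinate $\theta$ by $t$, using \eqref{e.key}. In the coordinates $(\rho,\alpha,t)$ the new meridians are the circles $\partial\Delta_\pm\times\{t\}$, so the surgeries simply fill the two holes and give back $B_k\times\Sone$. Thus $M$ is the union of the products $P_j\times\Sone$ and $B_k\times\Sone$, and the last coordinate is now $t$ on all of them. Since $h(\pm1,\alpha)=\pm\alpha$, formulas \eqref{e.Sigma} and \eqref{e.key} show that these products are glued by
\begin{equation}\label{e.gluing}
(\pm1,\alpha,t)\sim\big(z_k\pm e^{i(t\pm\alpha)},\,t\big).
\end{equation}

\subsubsection*{The monodromy}
Substituting $\alpha=\beta\mp t$ in \eqref{e.gluing} gives the gluing rule \eqref{e.S} of $S_g$. We therefore obtain a continuous map $\Phi:S_g\times\RR\to M$ by setting
\begin{equation}\label{e.Phi}
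\Phi(z,t)=(z,t)\ \text{ on }P_j\times\RR,\qquad
\Phi(\rho,\beta,t)=(\rho,\beta-\rho t,t)\ \text{ on }N_k\times\RR .
\end{equation}
It maps each $S_g\times\{t\}$ homeomorphically onto the corresponding level of $t$ in $M$. Moreover $\Phi(x,t+2\pi)=\Phi(f(x),t)$, where $f$ is the identity on each $P_j$ and
\[
f(\rho,\beta)=(\rho,\beta-2\pi\rho)\quad\text{on each }N_k .
\]
As $\rho$ goes from $-1$ to $1$, the image under $f$ of an arc $\{\beta=\mathrm{const}\}$ veers to the right and winds twice around the tube. So $f$ represents $\prod_k\tau_{d_k}^{-2}=\delta$, and $\Phi$ identifies the mapping torus of Theorem~\ref{t.model} with $M$. From now on $M$ has the orientation coming from $S_g\times\RR$.

\subsection{Position of the periodic orbits and proof of Theorem~\ref{t.model}}
Orient the geodesics $a_j$ and $b_j$ in the directions $1$ and $i$. The corresponding orbits are $a_j\times\{0\}$ and $b_j\times\{\pi/2\}$ in $P_j\times\Sone$. There the circle fibers of $U$ are tangent to $\partial_t$, so $\lambda^s=\lambda$ by \eqref{e.framing}. This proves (1).

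Orient the geodesic $c_k$ so that it has direction $1$ in $P_k$. It reaches $z_k-1$ and crosses $N_k$ along $\theta=0$, with $\alpha=0$. It then runs through $P_{k+1}$ in direction $1$, from $z_k+1$ around to $z_k-1$, and crosses back along $\theta=\pi$, with $\alpha=\pi$. The corresponding orbit thus avoids the surgered solid tori. Since $h(\rho,0)=0$ and $h(\rho,\pi)=\pi$, we have $t=0$ all along it. Under $\Phi$, it is the curve $c_k\times\{0\}$.

It remains to compare the direction of the circle fibers with $\partial_t$ along this orbit. They are parallel over $P_k$ and $P_{k+1}$. Over $N_k$, a circle fiber is obtained by varying $\alpha$ with $\rho$ and $\theta$ fixed. We have $t=\theta-h$ and $\beta=\alpha+\rho t$ by \eqref{e.key} and \eqref{e.Phi}, and $\partial h/\partial\alpha=\rho$ when $\alpha\in\{0,\pi\}$. Hence, along both crossings of the tube, the circle fibers are directed by
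\[
(1-\rho^2)\,\partial_\beta-\rho\,\partial_t .
\]
As $\rho$ increases from $-1$ to $1$, this vector turns from $\partial_t$ through $\partial_\beta$ to $-\partial_t$. The frame $(\partial_\rho,\partial_\beta,\partial_t)$ is positive, so this is a left-handed half-turn. Handedness does not depend on the direction of travel, so the two crossings add up to one full left-handed turn. By \eqref{e.framing}, $\lambda^s=\lambda-\mu$. This proves (2). \qed

\section{Proof of Theorem~\ref{t.twists}}\label{s.proof}

Let $\varphi=\sigma_m\cdots\sigma_1$. Lift the flow of Theorem~\ref{t.model} to the $m$-fold cyclic cover made of $m$ copies of $S_g\times[-\pi,\pi]$, the top of each being glued to the bottom of the next by $\delta$. The lift is an Anosov flow with dense periodic orbits on a connected manifold, so it is transitive. For each $s$, write
\[
\sigma_s=\delta\,\prod_j\tau_{b_j}^{q_j}\prod_k\tau_{c_k}^{r_k}\prod_j\tau_{a_j}^{p_j},
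\]
and perform the following Dehn--Fried surgeries in the $s$-th copy:
\begin{itemize}
\item index $p_j$ on $a_j\times\{0\}$, for each $j$;
\item index $2$ on $c_k\times\{0\}$, for each $k$ such that $r_k=-2$;
\item index $q_j$ on $b_j\times\{\pi/2\}$, for each $j$.
\end{itemize}
These orbits are pairwise disjoint, so the resulting manifold carries a transitive Anosov flow by Theorem~\ref{t.fried}. By Proposition~\ref{p.surgery}, the surgeries insert $\prod_k\tau_{c_k}^{r_k}\prod_j\tau_{a_j}^{p_j}$ at level $0$ and $\prod_j\tau_{b_j}^{q_j}$ at level $\pi/2$. Going up through the $s$-th copy and into the next one thus applies $\sigma_s$. The resulting manifold is therefore $M_\varphi$. \qed

\section{The Dehn twists generate the congruence subgroup $\Gamma$}\label{s.group}

We now prove Proposition~\ref{p.group}. The lattice $V=H_1(S_g,\ZZ)$ is the orthogonal sum of the planes $V_j=\ZZ a_j\oplus\ZZ b_j$. We choose signs so that the left twist along a curve of class $x$ acts by $T_x(v)=v+\langle x,v\rangle x$, and so that $\langle a_j,b_j\rangle=1$. The intersection numbers of $c_k$ show that its class is $\pm a_k\pm a_{k+1}$. Let $G$ be the semigroup generated by the $T_{a_j}^{\pm1}$, $T_{b_j}^{\pm1}$ and $T_{c_k}^{-2}$.

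The set $\Gamma$ is closed under products, because $|i-j|\leq|i-l|+|l-j|$, and it is defined by congruences modulo $2^{g-1}$. So it is the preimage of a subsemigroup, hence a subgroup, of the finite group $\Sp(2g,\ZZ/2^{g-1}\ZZ)$. Thus $\Gamma$ is a subgroup of finite index. It contains the generators of $G$, and it remains to prove that $\Gamma\subset G$.

\subsection{$G$ is a subgroup}
For $x\in V_k$ and $y\in V_{k+1}$, set
\[
E_{x,y}(v)=v+2\langle x,v\rangle y+2\langle y,v\rangle x .
\]

\begin{lemma}\label{l.elementary}
The semigroup $G$ is a group. It contains every $\SL(V_j)$ and every $E_{x,y}$.
\end{lemma}

\begin{proof}
The maps $T_{a_j}^{\pm1}$ and $T_{b_j}^{\pm1}$ generate $\SL(V_j)$, which acts transitively on the primitive vectors of $V_j$. Write $c_k=x_0+y_0$ with $x_0=\pm a_k$ and $y_0=\pm a_{k+1}$. Since $\langle x_0,y_0\rangle=0$, expanding gives
\[
E_{-x_0,y_0}=T_{x_0}^2T_{y_0}^2T_{c_k}^{-2}\in G .
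\]
Conjugating by $\SL(V_k)\times\SL(V_{k+1})$, we get $E_{x,y}\in G$ for all primitive $x,y$. The general case follows from $E_{mx,ny}=E_{x,y}^{mn}$ for $m,n\geq0$. Finally $T_{c_k}^{2}=E_{x_0,y_0}T_{x_0}^2T_{y_0}^2\in G$, so $G$ contains the inverses of its generators.
\end{proof}

\subsection{$G$ is equal to $\Gamma$}
Both proofs below are by induction on $g$. They start from $g=1$, where $G=\Gamma=\SL(V_1)$ and there is nothing to prove. Put
\[
L=V_1\oplus2V_2\oplus\dots\oplus2^{g-1}V_g .
\]
Let $G'$, $\Gamma'$ and $L'$ be the analogues of $G$, $\Gamma$ and $L$ for $V_2\oplus\dots\oplus V_g$. Then $L=V_1\oplus2L'$, and we view $G'$ as a subgroup of $G$ fixing $V_1$ pointwise. Call a vector \emph{odd} if it is not in $2V$.

\begin{lemma}\label{l.euclid}
Every odd vector $v\in L$ is sent into $V_1$ by some element of $G$.
\end{lemma}

\begin{proof}
Write $v=u+2w$ with $u\in V_1$ odd and $w\in L'$. If $w$ is not odd, choose $x\in V_1$ with $\langle x,u\rangle$ odd and apply $E_{x,a_2}$. This adds $\langle x,u\rangle a_2$ to $w$ and does not change $u$ modulo $2$. So we may assume that $w$ is odd. By induction, an element of $G'$ sends $w$ into $V_2$. Using $\SL(V_1)\times\SL(V_2)$, we then reach
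\[
v=ma_1+na_2,\qquad m\text{ odd},\quad n\text{ even}.
\]
On such vectors, $E_{b_1,a_2}$, $E_{a_1,b_2}$ and their inverses perform the moves
\[
(m,n)\mapsto(m,n\pm2m),\qquad (m,n)\mapsto(m\pm2n,n).
\]
These moves preserve the parities, so we always have $m\neq0$ and $|m|\neq|n|$. As long as $n\neq0$, one of them strictly decreases the larger of $|m|$ and $|n|$. We therefore end with $n=0$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p.group}]
Let $A\in\Gamma$. Since $G$ is a subgroup of $\Gamma$, we are free to multiply $A$ on the left by elements of $G$, and we always have $A(V_1)\subset L$. The vector $Aa_1$ is primitive, hence odd. By Lemma~\ref{l.euclid} and the action of $\SL(V_1)$, we may assume that $Aa_1=a_1$.

Write $Ab_1=u+2w$ with $u\in V_1$ and $w\in L'$. For $y\in V_2$, the map $E_{a_1,y}$ fixes $a_1$, and it replaces $w$ by $w+y$ because $\langle a_1,Ab_1\rangle=1$. Use such a map to make $w$ odd. Then send $w$ into $V_2$ by an element of $G'$ (Lemma~\ref{l.euclid}), and use another map $E_{a_1,y}$ to make $w=0$.

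Now $A$ preserves $V_1$. After multiplication by an element of $\SL(V_1)$, it fixes $V_1$ pointwise. It then preserves the orthogonal complement $V_2\oplus\dots\oplus V_g$ and belongs to $\Gamma'$, which equals $G'$ by induction. Hence $A\in G$.
\end{proof}

Together with Theorem~\ref{t.twists}, this proves Theorem~\ref{t.index}.

\end{document}
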